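\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{Discrete Random Matrices Do Not Crowd the Hard Edge:\\
Sharp Small-Ball Bounds for Every Singular Value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

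\begin{abstract}
The probability that a random matrix has one very small singular value is well understood for every subgaussian entry law. For several small singular values, Szarek found the sharp answer for square Gaussian matrices in 1991. Its known extensions to other laws lose part of the exponent, carry an error term that hides the tail, or require a density.

We remove these losses. Let $A$ be an $N\times n$ matrix, $N\ge n$, with i.i.d.\ centered subgaussian entries of variance one. Let $\sigma_k(A)$ be its $k$-th smallest singular value and put $d=N-n+k$. We prove that
\[
\P\bigl(\sigma_k(A)\le \eps d/\sqrt N\bigr)\le (C\eps)^{kd}+2e^{-ckN}
\]
for all $1\le k\le n$ and $\eps\ge0$, with constants depending only on the subgaussian norm. The proof compresses $A$ to dimensions of order $d$ and applies there the Grassmannian covering argument of Zhu and Lu. Their density assumption is replaced by a structure theorem for random kernels whose dimension may be proportional to $N$.
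\end{abstract}

\section{Introduction}

A large body of work describes how close a random matrix comes to being singular \citep{edelman,rv08,rv09}. Let $A$ be an $N\times n$ matrix, $N\ge n$, with i.i.d.\ centered subgaussian entries of variance one, and list its singular values as $\sigma_1\le\dots\le\sigma_n$. \citet{rv08,rv09} proved that
\begin{equation}\label{eq:rv}
\P\Bigl(\sigma_1\le \eps\,\frac{N-n+1}{\sqrt N}\Bigr)\le (C\eps)^{N-n+1}+e^{-cN}.
\end{equation}
Up to an exponentially small error, even a matrix of random signs therefore obeys the Gaussian bound.

Many arguments need more than the least singular value. Union bounds over pivot sets in Gaussian elimination \citep{ht,urschel} and tail bounds for inverse traces \citep{zhulu} depend on the probability that $k$ singular values are small together. For a square Gaussian matrix and $k\le n/2$, \citet{szarek} showed that
\begin{equation}\label{eq:szarek}
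(c\eps)^{k^2}\le \P\bigl(\sigma_k\le \eps k/\sqrt n\bigr)\le (C\eps)^{k^2},\qquad 0<\eps\le1 .
\end{equation}
The exponent $k^2$ is the codimension of the matrices of corank $k$. Szarek's proof uses the joint density of the singular values, which is not available for other laws. This leaves a natural question.

\textit{Does Szarek's upper bound, with its exact exponent and scale, hold for all subgaussian matrices and all $k$, down to the probability that the matrix actually loses $k$ units of rank?}

Several partial answers are known for square matrices. \citet{nguyen} obtained $C_k\eps^{k^2}+e^{-cn}$ for each fixed $k$. For growing $k$ he obtained $(C\eps)^{(1-\eta)k^2}+e^{-cn}$ with a fixed $\eta>0$. Besides the loss in the exponent, the error $e^{-cn}$ hides the whole Gaussian tail once $k\gg\sqrt n$. The correct error is $e^{-ckn}$. At $\eps=0$ it was established by \citet{rudelson} for $k\le c\sqrt n$, and for all $k$ by \citet{hkss} with a different method that concerns the exact rank. Building on Rudelson's work, \citet{dsw} proved the bound $(C\eps)^{\eta k^2}+e^{-ckn}$ for $\eta<1/2$ and $\log n\le k\le c\sqrt n$. Upper deviations of $\sigma_k$ are a separate problem; see \citet{wei} and \citet{pf}.

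Our starting point is the hard-edge counting estimate that \citet{zhulu} proved in their study of ridgeless regression. They cover the Grassmannian of possible near-kernels by a net and apply a small-ball bound to each net point. The difference of the two dimensions gives exactly the codimension $k(N-n+k)$. Their argument needs a bounded density, and it loses a factor $\exp(CNk\log\log N)$. This loss suits their regime, where $N-n$ is of order $N$, but it is far too large for \eqref{eq:szarek}. We show that the covering becomes sharp after a suitable compression, and that the density can be dispensed with. Write
\[
d:=N-n+k .
\]
There are three results.

First, Theorem~\ref{thm:kernel} describes the kernel of a random $(N-m)\times N$ matrix for every $m\le c_0N$. After a few directions are removed, the kernel has no arithmetic structure up to scale $e^{\gamma N/m}$. The probability that $j$ directions must be removed is at most $Ce^{-cjN}$. Each defective direction thus carries its own exponential cost.

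Second, Theorem~\ref{thm:near} gives the Gaussian bound with no error term in the range where discreteness is invisible:
\[
\P\bigl(\sigma_k\le\eps d/\sqrt N\bigr)\le(C\eps)^{kd}
\qquad\text{if } d\le c_1N \text{ and } e^{-c_2N/d}\le\eps\le1 .
\]
If $j$ directions of the kernel are defective, the covering loses a factor $\eps^{-kj}$. The first result pays for this loss.

Third, Theorem~\ref{thm:main} answers the question, for all aspect ratios at once:
\begin{equation}\label{eq:main}
\P\bigl(\sigma_k\le\eps d/\sqrt N\bigr)\le(C\eps)^{kd}+2e^{-ckN},
\qquad 1\le k\le n\le N,\quad \eps\ge0 .
\end{equation}
The case $k=1$ is \eqref{eq:rv}, and the case $\eps=0$ is the known rank estimate. For $N=n$ the first term is sharp by \eqref{eq:szarek}. The second term is sharp up to the value of $c$, because the first $k+1$ columns of a random sign matrix coincide with probability $2^{-kN}$.

The proof borrows several further ideas. Projecting away most columns, separating compressible vectors, measuring structure by the distance to the integer lattice, and decoupling the norm from a small-ball event all come from \citet{rv08,rv09}. Column selection was brought to this problem by \citet{nguyen}. Counting tuples of structured kernel vectors is the method of \citet{rudelson}, and random rounding comes from \citet{kl} and \citet{livshyts}. The main new ingredients are the selection rule of Lemma~\ref{lem:greedy}, which removes the restriction $k\le c\sqrt n$, and the use of the covering on a compression whose defective directions are paid for one by one.

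\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation and collects standard tools. Section~\ref{sec:kernel} treats the random kernel, and Section~\ref{sec:near} treats nearly square matrices. Section~\ref{sec:all} deduces \eqref{eq:main} and a bound for truncated inverse traces. Section~\ref{sec:aux} contains the deferred proofs.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Singular values and norms}

We write $|x|$ for the Euclidean norm, $\|H\|$ for the operator norm and $\|H\|_F$ for the Frobenius norm. For vectors and matrices alike, $\|\cdot\|_1$ is the sum of the absolute values of the entries. A subscript set selects rows and a superscript set selects columns, as in $x_T$, $A_R$ and $A^S$.

A \emph{frame} is a matrix $U$ with orthonormal columns, and $P_U=UU^\top$. By the min--max principle, $\sigma_k(A)\le t$ if and only if $\|AV\|\le t$ for some $n\times k$ frame $V$. We also use the Ky Fan norm $\|H\|_{(k)}:=\max_U\|HU\|_F$, the maximum being over frames with $k$ columns. It satisfies
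\begin{equation}\label{eq:kyfan}
\|HD\|_F\le\sqrt2\,\|H\|_{(k)}\|D\|\qquad\text{if }\operatorname{rank}D\le2k .
\end{equation}

\subsection{Nets and random rounding}

\begin{lemma}[Grassmannian net; \citealp{pajor}]\label{lem:net}
For $1\le k\le s$ and $0<\eta\le1$ there is a set of at most $(C/\eta)^{k(s-k)}$ frames $U'\in\R^{s\times k}$ such that every $s\times k$ frame $U$ satisfies $\|P_U-P_{U'}\|\le\eta$ for one of them.
\end{lemma}

\begin{lemma}[Random rounding]\label{lem:round}
There is an absolute constant $C_r\ge1$ with the following property. For $X\in\R^{q\times j}$ with $j\le q$, any matrix $H$ with $q$ columns, and $h>0$, some $X'\in(h\Z)^{q\times j}$ satisfies
\[
\|X'-X\|\le C_rh\sqrt q,\qquad \|H(X'-X)\|_F\le h\sqrt j\,\|H\|_F,\qquad \|X'\|_1\le4\|X\|_1 .
\]
\end{lemma}

Comparing volumes shows that, for $q\le N$, any ball of radius $r$ in $\R^q$ contains at most
\begin{equation}\label{eq:lattice}
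C^N(1+r/\sqrt N)^q
\end{equation}
points of $\Z^q$.

\subsection{Distributional assumptions}

\begin{assumption}[Subgaussian entries]\label{ass}
The entries of every random matrix below are independent copies of a real random variable $\xi$ with $\E\xi=0$, $\E\xi^2=1$ and $\E\exp(\xi^2/K^2)\le2$.
\end{assumption}

This assumption is in force throughout. All constants are positive and depend only on $K$, unless another dependence is shown. The values of $c$ and $C$ may change from line to line.

Let $X$ have i.i.d.\ coordinates distributed as $\xi$, and let $P$ be an orthogonal projection of rank $\ell$. Then $\P(\,||PX|-\sqrt\ell|>u)\le2e^{-cu^2}$ \citep[Theorem~2.1]{rv13}. It follows that
\begin{equation}\label{eq:hw}
\P\bigl(|PX|\le\sqrt\ell/2\bigr)\le2e^{-c\ell},\qquad \E e^{c|PX|^2}\le C^\ell .
\end{equation}
In particular, a random $p\times q$ matrix $H$ satisfies
\begin{equation}\label{eq:hs}
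\P\bigl(\|H\|_F^2>C_0pq\bigr)\le e^{-pq}.
\end{equation}

For $T\subseteq[N]$ and $x\in\R^N$ put
\[
\varphi_T(x):=\prod_{i\in T}\bigl|\E e^{\mathrm i x_i\xi}\bigr|,\qquad \rho_T(x):=\dist(x_T,\Z^T).
\]
The next two lemmas are variants of standard facts.

\begin{lemma}[Characteristic function]\label{lem:char}
There are constants $p_0$ and $z_-<z_+$ such that
\[
\varphi_T(x)\le\exp\Bigl(-p_0\min_{z_-\le z\le z_+}\rho_T(zx)^2\Bigr).
\]
\end{lemma}

\begin{lemma}[Compressible frames]\label{lem:comp}
For every $\Lambda\ge1$ there is $\kappa(\Lambda)\in(0,1)$ with the following property. Let $H$ be a random $p\times q$ matrix with $q\le\Lambda p$, and let $1\le j\le q$. With probability at least $1-3e^{-cjp}$, every $q\times j$ frame $X$ with $\|X\|_1\le\kappa(\Lambda)j\sqrt p$ satisfies $\|HX\|_F>\sqrt{jp}/8$.
\end{lemma}

\section{Arithmetic structure of a random kernel}\label{sec:kernel}

When the entries have no density, the projection of a random vector onto a subspace can have large atoms. This section shows that, for a random kernel, only a few directions can be responsible.

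\subsection{The cost of defective directions}

\begin{theorem}[Regularity of the kernel]\label{thm:kernel}
There are constants $\beta,\gamma,c_*,c_0\in(0,1/8]$ with the following property. Let $1\le m\le c_0N$, let $T\subseteq[N]$ satisfy $|T|\ge(1-\beta)N$, and let $B$ be a random $(N-m)\times N$ matrix. Call a subspace $F\subseteq\R^N$ \emph{$T$-regular} if
\begin{equation}\label{eq:regular}
\varphi_T(x)\le\exp\bigl(-c_*\min\{|x|^2,N\}\bigr)
\quad\text{for all }x\in F\text{ with }|x|\le\sqrt N e^{\gamma N/m}.
\end{equation}
Let $J_T$ be the least codimension, inside $\ker B$, of a $T$-regular subspace of $\ker B$. Then
\[
\P(J_T\ge j)\le Ce^{-cjN},\qquad 1\le j\le m .
\]
The constants can be chosen so that, in addition,
\begin{equation}\label{eq:constants}
2m\log(1+N/m)+4\gamma N\le c_*N\qquad\text{for all } 1\le m\le c_0N .
\end{equation}
\end{theorem}

Regularity is a closed condition on the Grassmannian, so $J_T$ is measurable. The proof below makes arbitrary choices, but each exceptional case is placed inside an explicit measurable event.

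\subsection{Proof of Theorem~\ref{thm:kernel}}

Set $\alpha:=\kappa(2)/8$ and $\beta:=\alpha^2$. We shall choose a small $\delta>0$, then $c_*$, then $\gamma$, and finally $c_0$. Until the last paragraph of the proof, $c$ and $C$ do not depend on these four numbers. We require from the start that $C_r\delta\le\alpha^2/4$, and we write
\[
\lambda:=\delta\sqrt N,\qquad \ell_-:=\alpha\sqrt N/2,\qquad \ell_+:=\sqrt Ne^{2\gamma N/m}.
\]
Thus $C_r\lambda\le\alpha\ell_-/2$.

\subsubsection{Removing compressible directions}

Take a maximal orthonormal system of vectors $x\in\ker B$ with $\|x\|_1\le4\alpha\sqrt N$, and let $J'$ be its size. Since $N-m\ge N/2$, Lemma~\ref{lem:comp} with $\Lambda=2$ shows that $J'\ge j$ occurs only on an event of probability at most $3e^{-cjN}$.

Let $E$ be the orthogonal complement of this system in $\ker B$. By maximality, $\|x\|_1\ge4\alpha\sqrt N|x|$ on $E$. We claim that
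\begin{equation}\label{eq:short}
\rho_T(x)\ge\alpha|x|\qquad\text{for all }x\in E\text{ with }|x|\le2\ell_- .
\end{equation}
Indeed, at most $\alpha^2N$ coordinates lie outside $T$, and at most $4|x|^2\le4\alpha^2N$ coordinates exceed $1/2$ in absolute value. By Cauchy--Schwarz, these two groups contribute at most $3\alpha\sqrt N|x|$ to $\|x\|_1$. The other coordinates therefore have $\ell_1$ norm at least $\alpha\sqrt N|x|$, and Euclidean norm at least $\alpha|x|$. For each of them the nearest integer is zero, which proves \eqref{eq:short}.

\subsubsection{Selecting resonant directions}

Let $W:=\{x\in E:\rho_T(x)\le\lambda\}$. We choose orthogonal vectors $y_1,y_2,\dots$ in $E$ as follows. Given $y_1,\dots,y_{i-1}$, call $y\in E$ \emph{eligible at step $i$} if it is orthogonal to these vectors, $\ell_-\le|y|\le\ell_+$, and
\[
y+\sum_{u<i}\tau_uy_u\in W\qquad\text{for some }\tau\in\R^{i-1}\text{ with }|\tau|\le1 .
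\]
The eligible vectors form a compact set. If it is nonempty, let $y_i$ be an element of least norm. Otherwise stop. Let $J''$ be the number of vectors chosen, and let $F$ be their orthogonal complement in $E$.

No vector of $F$ is eligible at the final step. Taking $\tau=0$ and using \eqref{eq:short}, we obtain
\begin{equation}\label{eq:Fgood}
\rho_T(x)\ge\min\{\alpha|x|,\lambda\}\qquad\text{for all }x\in F\text{ with }|x|\le\ell_+ .
\end{equation}
The purpose of the rule is that the same inequality holds on an ellipsoid spanned by the chosen vectors.

\begin{lemma}[No resonance inside the selected ellipsoid]\label{lem:greedy}
Let $j\le J''$ and $Y=(y_1,\dots,y_j)$. Then
\[
\rho_T(Y\tau)\ge\min\{\alpha|Y\tau|,\lambda\}\qquad\text{for all }\tau\in\R^j\text{ with }|\tau|\le1/2 .
\]
\end{lemma}

\begin{proof}
Put $x=Y\tau$. By \eqref{eq:short}, it is enough to rule out that $x\in W$ and $|x|>2\ell_-$. Suppose both hold. Let $x^{(v)}:=\sum_{u\ge v}\tau_uy_u$, with $x^{(j+1)}=0$. The norms $|x^{(v)}|$ are nonincreasing in $v$ and are at most $\ell_+$. Let $i$ be the largest index with $|x^{(i)}|\ge\ell_-$.

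For each $v\le i$, the vector $x^{(v)}$ is eligible at step $v$, because $x^{(v)}+\sum_{u<v}\tau_uy_u=x\in W$. Minimality gives $|y_v|\le|x^{(v)}|\le|x|$. Hence
\[
|x|^2=\sum_{v\le i}\tau_v^2|y_v|^2+|x^{(i+1)}|^2\le\frac{|x|^2}4+\ell_-^2\le\frac{|x|^2}2,
\]
a contradiction.
\end{proof}

\subsubsection{Counting the selected tuples}

\begin{proposition}[Many resonant directions are unlikely]\label{prop:count}
If $\delta$ is small enough, and $\gamma,c_0$ are small enough in terms of $\delta$, then for $1\le j\le m$ the inequality $J''\ge j$ holds only on an event of probability at most $2e^{-jN}$.
\end{proposition}

\begin{proof}
By \eqref{eq:hs}, we may assume that $\|B\|_F^2\le C_0N^2$, at a cost $e^{-(N-m)N}\le e^{-jN}$. Suppose that $J''\ge j$, and let $Y=(y_1,\dots,y_j)$. Choose $\Delta_i\in\{\ell_-,2\ell_-,4\ell_-,\dots\}$ with $\Delta_i\le|y_i|<2\Delta_i$, and put $\Delta=\operatorname{diag}(\Delta_i)$. There are at most $(CN)^j$ possible matrices $\Delta$.

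Lemma~\ref{lem:round} with $h=\delta$ gives $Y'\in(\delta\Z)^{N\times j}$ with $\|Y'-Y\|\le C_r\lambda$. Since $BY=0$, it also gives
\begin{equation}\label{eq:BY}
\|BY'\|_F\le C\lambda\sqrt{jN}.
\end{equation}
The matrix $Y'$, with columns $y_i'$, has three properties.
\begin{enumerate}
\item[(i)] $\|Y'\|\le2\ell_+$, and $|y_i'|\le3\Delta_i$ for each $i$.
\item[(ii)] For each $i$ there is $\tau$ with $|\tau|\le1$ and $\rho_T(y_i'+\sum_{u<i}\tau_uy_u')\le3C_r\lambda$.
\item[(iii)] $\rho_T(Y'\tau)\ge\frac12\min\{\alpha|\Delta\tau|,\lambda\}$ whenever $|\tau|\le1/(2C_r)$.
\end{enumerate}
Properties (i) and (ii) follow from the construction, as $\rho_T$ is $1$-Lipschitz. Property (iii) follows from Lemma~\ref{lem:greedy}, because $|Y\tau|\ge|\Delta\tau|\ge\ell_-|\tau|$ and $C_r\lambda|\tau|\le\frac12\min\{\alpha\ell_-|\tau|,\lambda\}$. Let $\mathcal N_\Delta$ be the deterministic set of all matrices in $(\delta\Z)^{N\times j}$ satisfying (i)--(iii).

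\emph{Size of $\mathcal N_\Delta$.}
Fix $y_1',\dots,y_{i-1}'$. The sums in (ii) lie in a ball of radius $2\ell_+$ in a subspace of dimension less than $m$. This ball has a $\lambda$-net with at most $(5/\delta)^me^{2\gamma N}$ points. For some net point $w$, the vector $(y_i'+w)_T$ is within $4C_r\lambda\le\Delta_i$ of a point $\nu\in\Z^T$. We now use \eqref{eq:lattice} three times, recalling that $\Delta_i\ge\alpha\sqrt N/2$.
\begin{itemize}
\item Since $|\nu-w_T|\le4\Delta_i$, there are at most $C^N(\Delta_i/\sqrt N)^{|T|}$ choices of $\nu$.
\item Given $w$ and $\nu$, there are at most $C^N$ choices of $(y_i')_T\in(\delta\Z)^T$.
\item There are at most $C^N\delta^{-\beta N}(\Delta_i/\sqrt N)^{N-|T|}$ choices of the remaining coordinates of $y_i'$.
\end{itemize}
Therefore
\begin{equation}\label{eq:size}
|\mathcal N_\Delta|\le\prod_{i=1}^jC^N\delta^{-m-\beta N}(\Delta_i/\sqrt N)^N .
\end{equation}

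\emph{Probability for a fixed $Y'\in\mathcal N_\Delta$.}
Let $X$ be a row of $B$, and let $g$ be a standard Gaussian vector in $\R^j$. Then
\[
\E\exp\Bigl(-\frac{|Y'^\top X|^2}{2\lambda^2}\Bigr)
=\E e^{\mathrm i\langle X,Y'g\rangle/\lambda}\le\E\,\varphi_T(Y'g/\lambda).
\]
If $|g|\le\lambda/(2C_rz_+)$, then Lemma~\ref{lem:char} and (iii) bound $\varphi_T(Y'g/\lambda)$ by $e^{-c|\Delta g|^2/\lambda^2}+e^{-c\lambda^2}$. The opposite event has probability at most $2^je^{-c\lambda^2}$. The expectation is thus at most
\[
\prod_{i=1}^j\frac{C\lambda}{\Delta_i}+2^{j+1}e^{-c\delta^2N}.
\]
Since $\Delta_i\le\ell_+$ and $j\le m$, we have $\prod_i(\lambda/\Delta_i)\ge\delta^me^{-2\gamma N}$. This exceeds $e^{-c\delta^2N}$ when $\gamma$ and $c_0$ are small in terms of $\delta$. The second term can then be absorbed into the first. By Markov's inequality and the independence of the $N-m$ rows, \eqref{eq:BY} has probability at most
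\begin{equation}\label{eq:prob}
\prod_{i=1}^jC^N\bigl(\delta\sqrt N/\Delta_i\bigr)^{N-m}.
\end{equation}

\emph{Union bound.}
We have $(\Delta_i/\sqrt N)^m\le e^{2\gamma N}$ and $N-2m-\beta N\ge N/2$. Multiplying \eqref{eq:size} by \eqref{eq:prob} and summing over $\Delta$ therefore gives at most $(C\sqrt\delta)^{jN}$. Here $C$ does not depend on $\delta$, so the bound is at most $e^{-jN}$ for small $\delta$.
\end{proof}

To finish, fix $\delta$ as in Proposition~\ref{prop:count} and put $c_*:=\min\{p_0\alpha^2z_-^2,\,p_0\delta^2,\,1/8\}$. Choose $\gamma$ and then $c_0$ so small that the proposition applies, \eqref{eq:constants} holds, and $e^{\gamma/c_0}\ge z_+$. If $x\in F$ and $|x|\le\sqrt Ne^{\gamma N/m}$, then $z_+|x|\le\ell_+$. Hence \eqref{eq:Fgood} and Lemma~\ref{lem:char} give \eqref{eq:regular}. It follows that $J_T\le J'+J''$. If $J_T\ge j$, one of $J'$ and $J''$ is at least $\lceil j/2\rceil$, and the theorem follows. \qed

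\begin{remark}[The barrier at $\sqrt N$]
\citet{rudelson} selects almost orthogonal resonant vectors and excludes further resonances for coefficient vectors of length of order $j^{-1/2}$. The Gaussian vector $g/\lambda$ above has length of order $\sqrt{j/N}$, so such an estimate reaches $j$ of order $\sqrt N$. Our rule is modeled on Korkine--Zolotarev lattice reduction: it keeps only the orthogonal part of each resonant vector. Lemma~\ref{lem:greedy} then holds with radius $1/2$. The price is the net for the coefficients $\tau$, which is negligible in \eqref{eq:size}.
\end{remark}

\section{Hard-edge counting for nearly square matrices}\label{sec:near}

From now on $A$ is a random $N\times n$ matrix, $1\le k\le n\le N$, and $d=N-n+k$. Note that $k\le d\le N$.

\subsection{The Gaussian bound above the arithmetic scale}

\begin{theorem}[Sharp counting near the square case]\label{thm:near}
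There are constants $c_1,c_2\in(0,1)$ and $C$ such that, if $d\le c_1N$ and $e^{-c_2N/d}\le\eps\le1$, then
\[
\P\bigl(\sigma_k(A)\le\eps d/\sqrt N\bigr)\le(C\eps)^{kd}.
\]
\end{theorem}

A Grassmannian covering in dimension $s$ loses a factor $C^{ks}$. We therefore reduce to a matrix whose two dimensions are of order $d$ before covering.

\subsection{Proof of Theorem~\ref{thm:near}}

With $\beta$ from Theorem~\ref{thm:kernel}, define the constants
\[
b:=\lceil2/\beta\rceil,\qquad \kappa_1:=\kappa(2b)/\sqrt{2b},\qquad L:=\lceil4096/\kappa_1^2\rceil,
\]
and the dimensions
\[
s:=Ld,\qquad m:=N-n+s=s+d-k\le(L+1)d .
\]
Taking $c_1$ small, we have $s\le n$, $m\le c_0N$ and $N\ge2b$. Taking $c_2\le\gamma/(L+1)$, we have $\eps\ge e^{-\gamma N/m}$. Both constants will be decreased once more below.

Partition $[N]$ into sets $R_1,\dots,R_b$ of nearly equal size, so that $N/(2b)\le|R_a|\le\beta N$. Let $T_a:=[N]\setminus R_a$.

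\subsubsection{Compression to dimension of order \texorpdfstring{$d$}{d}}

For $S\subseteq[n]$ with $|S|=s$, let $\Pi_S$ be the orthogonal projection onto the orthogonal complement of the columns of $A$ outside $S$. Define the event
\[
\mathcal E_S:=\bigl\{\|\Pi_SA^SU\|\le\eps\sqrt d\ \text{ for some }s\times k\text{ frame }U\bigr\}.
\]
Suppose that $\|AV\|\le\eps d/\sqrt N$ for an $n\times k$ frame $V$. Call $S$ \emph{good for $V$} if
\[
|V_S\theta|\ge\frac{\kappa_1}8\sqrt{\frac sn}\,|\theta|\qquad\text{for all }\theta\in\R^k .
\]
In that case $V_S=UD$, where $U$ is a frame and $\|D^{-1}\|\le\sqrt{N/d}$. Since $\Pi_SA^SV_S=\Pi_SAV$, the event $\mathcal E_S$ occurs.

\begin{lemma}[Good column sets]\label{lem:columns}
Let $V$ be an $n\times k$ frame and let $4096k/\kappa_1^2\le s\le n$.
\begin{enumerate}
\item[(a)] At least one set of size $s$ is good for $V$.
\item[(b)] If $\|x\|_1\ge\kappa_1\sqrt n|x|$ on the range of $V$, at least half of the sets of size $s$ are good for $V$.
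\end{enumerate}
\end{lemma}

\subsubsection{Covering the compressed matrix}

We need two estimates, both proved in Section~\ref{sec:aux}. The first does the work that a bounded density does in \citet{zhulu}.

\begin{lemma}[Small balls on a regular subspace]\label{lem:smallball}
Let $k\le s\le m\le c_0N$ and $\eps\ge e^{-\gamma N/m}$. Let $F$ be an $N\times m'$ frame with $T$-regular range, where $1\le m'\le m$. Let $U$ be an $s\times k$ frame and $H$ a random $N\times s$ matrix. Then, for every fixed $M\in\R^{m'\times k}$ and $u>0$,
\[
\P\bigl(\|F_T^\top H_TU-M\|_F\le u\eps\bigr)\le e^{u^2/2}(C\eps)^{km'}.
\]
\end{lemma}

\begin{lemma}[Ky Fan norm of a compression]\label{lem:norm}
Let $F$ be a frame with $N$ rows and at most $m$ columns, let $R\subseteq[N]$, and let $H$ be a random $N\times s$ matrix. For $k\le s$,
\[
\E\exp\bigl(c\|F_R^\top H_R\|_{(k)}^2\bigr)\le C^{k(m+s)}.
\]
\end{lemma}

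The following proposition allows side conditions on the row blocks. They will be used to handle compressible near-kernels.

\begin{proposition}[One column set]\label{prop:cover}
For each $a\le b$, let $\mathcal G_a$ be an event determined by the rows $A_{R_a}$. Then, for every $S$ of size $s$,
\[
\P\bigl(\mathcal E_S\cap\mathcal G_1\cap\dots\cap\mathcal G_b\bigr)\le(C\eps)^{kd}\max_a\P(\mathcal G_a)^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $B$ be the transpose of the matrix of columns outside $S$. It has size $(N-m)\times N$, and $\Pi_S$ projects onto its kernel. Put $J:=\min\{d,\sum_aJ_{T_a}\}$. Theorem~\ref{thm:kernel} gives $\P(J\ge j)\le Ce^{-cjN}$ for $1\le j\le d$. Since $\eps^{-2k}\le e^{2c_2N}$, a small choice of $c_2$ ensures that
\begin{equation}\label{eq:EJ}
\E\,\eps^{-2kJ}\le C .
\end{equation}
Write $\P_B$ and $\E_B$ for probability and expectation given $B$. We claim that
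\begin{equation}\label{eq:cond}
\P_B\Bigl(\mathcal E_S\cap\bigcap_a\mathcal G_a\Bigr)\le C^{kd}\eps^{k(d-J)}\sum_a\P_B(\mathcal G_a)^{1/2}.
\end{equation}
The proposition follows from \eqref{eq:cond} and \eqref{eq:EJ} by the Cauchy--Schwarz inequality.

The claim is trivial if $J=d$, so assume $J<d$. Intersecting $b$ regular subspaces, we find a frame $F$ with $m':=m-J$ columns whose range lies in $\ker B$ and is $T_a$-regular for every $a$. Define
\[
\Xi:=F^\top A^S=\sum_{a=1}^b\Xi_a,\qquad
\Xi_a:=F_{R_a}^\top A^S_{R_a},\qquad
Q_a:=1+\frac{\|\Xi_a\|_{(k)}}{\sqrt{kd}} .
\]
By the triangle inequality, $\mathcal E_S$ is the union of the events
\[
\mathcal E_{S,a}:=\mathcal E_S\cap\bigl\{\|\Xi\|_{(k)}\le bQ_a\sqrt{kd}\bigr\},\qquad a\le b .
\]

Fix $a$ and condition also on $A^S_{R_a}$. This determines $\Xi_a$, $Q_a$ and whether $\mathcal G_a$ occurs. The block $A^S_{T_a}$ keeps its original distribution. Take the net of Lemma~\ref{lem:net} with $\eta=\eps/Q_a$. On $\mathcal E_{S,a}$ there is a frame $U$ with $\|\Xi U\|_F\le\eps\sqrt{kd}$. By \eqref{eq:kyfan}, a nearest net point $U'$ satisfies
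\[
\|\Xi U'\|_F\le\|\Xi P_U\|_F+\|\Xi(P_{U'}-P_U)\|_F\le3b\,\eps\sqrt{kd}.
\]
Now $\Xi U'=F_{T_a}^\top A^S_{T_a}U'+\Xi_aU'$, and the last term is fixed. Lemma~\ref{lem:smallball} and a union bound show that the conditional probability of $\mathcal E_{S,a}$ is at most
\[
\Bigl(\frac{CQ_a}{\eps}\Bigr)^{k(s-k)}C^{kd}\eps^{km'}\le C^{kd}Q_a^{ks}\,\eps^{k(d-J)}.
\]
Here we used that $s$ and $m$ are of order $d$, and the dimension count $m'-(s-k)=d-J$.

Finally,
\[
Q_a^{2ks}\le\exp\bigl(2L\sqrt{kd}\,\|\Xi_a\|_{(k)}\bigr)\le C^{kd}\exp\bigl(c\|\Xi_a\|_{(k)}^2\bigr),
\]
so Lemma~\ref{lem:norm} gives $\E_BQ_a^{2ks}\le C^{kd}$. By Cauchy--Schwarz,
\[
\P_B(\mathcal E_{S,a}\cap\mathcal G_a)\le C^{kd}\eps^{k(d-J)}\P_B(\mathcal G_a)^{1/2}.
\]
Summing over $a$ proves \eqref{eq:cond}.
\end{proof}

\subsubsection{Summation over column sets}

Put $t:=\eps d/\sqrt N$. Let $\mathcal C$ be the event that some unit vector $x\in\R^n$ satisfies $\|x\|_1\le\kappa_1\sqrt N$ and $|Ax|\le t$.

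\emph{Outside $\mathcal C$.}
If $\sigma_k(A)\le t$, choose a frame $V$ with $\|AV\|\le t$. Its range satisfies the hypothesis of Lemma~\ref{lem:columns}(b), so $\mathcal E_S$ occurs for at least half of all $S$. We apply Proposition~\ref{prop:cover} with no side conditions and obtain
\[
\P\bigl(\{\sigma_k\le t\}\setminus\mathcal C\bigr)\le2\binom ns^{-1}\sum_S\P(\mathcal E_S)\le(C\eps)^{kd}.
\]

\emph{On $\mathcal C$.}
Let $\mathcal G_a$ be the event that some unit vector $x$ satisfies $\|x\|_1\le\kappa_1\sqrt N$ and $|A_{R_a}x|\le t$. Then $\mathcal C\subseteq\bigcap_a\mathcal G_a$. We have $\kappa_1\sqrt N\le\kappa(2b)\sqrt{|R_a|}$, and $t\le c_1\sqrt N\le\sqrt{|R_a|}/8$ for small $c_1$. Lemma~\ref{lem:comp} with $j=1$ and $\Lambda=2b$ therefore gives $\P(\mathcal G_a)\le3e^{-c'N}$, where $c'$ does not depend on $c_1$. By Lemma~\ref{lem:columns}(a) and Proposition~\ref{prop:cover},
\[
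\P\bigl(\{\sigma_k\le t\}\cap\mathcal C\bigr)\le\binom ns(C\eps)^{kd}\,e^{-c'N/2}.
\]
Since $s\le Lc_1N$, we have $\binom ns\le(eN/s)^s\le e^{c'N/2}$ when $c_1$ is small. Adding the two estimates proves the theorem. \qed

\begin{remark}[Why the exceptional events must multiply]
The target probability $(C\eps)^{kd}$ can be as small as $e^{-ckN}$. A compressible near-null vector or a single defective direction may have probability as large as $e^{-CN}$, so neither can be discarded. Both therefore enter the proof as factors of the small-ball bound. The same holds for a large norm of the compression. The row blocks provide the independence that makes this possible.
\end{remark}

\section{Beyond nearly square matrices: all aspect ratios and all scales}\label{sec:all}

Monotonicity and Lemma~\ref{lem:comp} now remove the restrictions on $d$ and $\eps$.

\begin{theorem}[Small-ball bound for every singular value]\label{thm:main}
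Let $A$ be an $N\times n$ matrix satisfying Assumption~\ref{ass}, with $N\ge n$. For every $1\le k\le n$ and $\eps\ge0$,
\[
\P\Bigl(\sigma_k(A)\le\eps\,\frac{N-n+k}{\sqrt N}\Bigr)\le(C\eps)^{k(N-n+k)}+2e^{-ckN},
\]
where $C$ and $c$ depend only on $K$.
\end{theorem}

\begin{proof}
Decrease $c_1$ so that the constant in Theorem~\ref{thm:near} satisfies $C\le e^{c_2/(2c_1)}$. At the smallest allowed $\eps$, that theorem gives
\begin{equation}\label{eq:floor}
\P\bigl(\sigma_k\le e^{-c_2N/d}d/\sqrt N\bigr)\le e^{-c_2kN/2}\qquad\text{if }d\le c_1N .
\end{equation}
This covers all smaller $\eps$, and the case $\eps>1$ is trivial. The theorem is thus proved for $d\le c_1N$.

Let $d>c_1N$. We may assume that $N$ is large, since otherwise $2e^{-ckN}\ge1$ for small $c$. It suffices to find a constant $\eps_0$ with
\begin{equation}\label{eq:tall}
\P\bigl(\sigma_k\le\eps_0\sqrt N\bigr)\le3e^{-ckN}.
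\end{equation}
Indeed, $d\le N$ and $\min\{1,3e^{-x}\}\le2e^{-x/2}$, so \eqref{eq:tall} handles $\eps\le\eps_0$. Larger $\eps$ are trivial once $C\ge1/\eps_0$.

If $n\le\kappa(1)^2N$, every $n\times k$ frame $V$ has $\|V\|_1\le\kappa(1)k\sqrt N$. Lemma~\ref{lem:comp} with $j=k$ then gives \eqref{eq:tall} with $\eps_0=1/8$.

If $n>\kappa(1)^2N$, put
\[
d':=\lfloor c_1n\rfloor,\qquad k':=\min\{k,d'\},\qquad N':=n+d'-k'.
\]
For large $N$ we have $c_1n/2\le d'<d$. Hence $k'\ge c_1k/2$ and $n\le N'\le\min\{N,2n\}$. Let $A'$ consist of the first $N'$ rows of $A$. Then $\sigma_k(A)\ge\sigma_{k'}(A')$, and $N'-n+k'=d'\le c_1N'$. Apply \eqref{eq:floor} to $A'$ and $k'$. Since $d'$ and $N'$ are of order $N$, and $k'$ is of order $k$, this gives \eqref{eq:tall}.
\end{proof}

The bounds for different $k$ can be summed at no cost.

\begin{corollary}[Truncated inverse trace]
Let $\eps>0$. With probability at least $1-(C\eps)^{kd}-2e^{-ckN}$,
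\[
\sigma_i(A)>\eps\,\frac{N-n+i}{\sqrt N}\quad\text{for all }k\le i\le n,
\qquad\text{and hence}\qquad
\sum_{i=k}^n\sigma_i(A)^{-2}\le\frac{2N}{\eps^2d}.
\]
\end{corollary}

\begin{proof}
We may assume that $C\eps\le1/2$ in Theorem~\ref{thm:main}. The exponents $i(N-n+i)$ for $i\ge k$ are distinct integers, the least of which is $kd$. The failure probabilities therefore sum to at most $2(C\eps)^{kd}+C'e^{-ckN}$, and we adjust the constants. The second assertion uses $\sum_{u\ge d}u^{-2}\le2/d$.
\end{proof}

\begin{remark}[Scope]
We do not determine the best constant $c$, nor do we prove a matching lower bound $(c\eps)^{kd}$ for general laws. For entries with a bounded density and $\eps$ far below $e^{-c_2N/d}$, the estimate of \citet{zhulu} can be stronger than Theorem~\ref{thm:main}. The two results are complementary in that range.
\end{remark}

\section{Proofs of auxiliary estimates}\label{sec:aux}

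\subsection{Preliminary estimates}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Round each entry of $X$ independently to one of the two adjacent points of $h\Z$, preserving its mean. The entries of $X'-X$ are independent, centered and bounded by $h$, with variance at most $h^2/4$. The standard norm bound \citep[Theorem~4.4.5]{vershynin} shows that the first inequality fails with probability at most $1/4$. We also have $\E\|H(X'-X)\|_F^2\le h^2j\|H\|_F^2/4$. Rounding never reverses a sign, so $\E\|X'\|_1=\|X\|_1$. By Markov's inequality, each of the other two inequalities fails with probability at most $1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:char}]
Let $\bar\xi=\x i-\xi'$ be the difference of two independent copies of $\xi$. Then $\E\bar\xi^2=2$ and $\E\bar\xi^4\le C$. For $K_1>1$,
\[
2\le1+K_1^2\,\P(1\le|\bar\xi|\le K_1)+C/K_1^2 ,
\]
so $\P(1\le|\bar\xi|\le K_1)\ge c$ for a suitable constant $K_1$. Using $v\le e^{(v^2-1)/2}$ and $1-\cos2\pi v\ge8\dist(v,\Z)^2$, we get
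\[
|\E e^{\mathrm it\xi}|\le\exp\bigl(-\tfrac12\E(1-\cos t\bar\xi)\bigr)\le\exp\bigl(-4\,\E\dist(t\bar\xi/2\pi,\Z)^2\bigr).
\]
Multiplying over $i\in T$ gives $\varphi_T(x)\le\exp(-4\,\E\rho_T(\bar\xi x/2\pi)^2)$. The lemma follows with $z_-=1/(2\pi)$ and $z_+=K_1/(2\pi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
By \eqref{eq:hs}, we may assume that $\|H\|_F^2\le C_0pq$, at a cost $e^{-pq}\le e^{-jp}$. Let $X$ be a frame with $\|X\|_1\le\kappa j\sqrt p$ and $\|HX\|_F\le\sqrt{jp}/8$. Apply Lemma~\ref{lem:round} with $h=h_0/\sqrt q$, where $h_0:=\min\{1/(2C_r),\,1/(8\sqrt{C_0})\}$. All singular values of $X'$ are at least $1/2$, and $\|HX'\|_F\le\sqrt{jp}/4$. A frame $U$ spanning the range of $X'$ therefore has $\|HU\|_F\le\sqrt{jp}/2$. For fixed $X'$, the quantity $\|HU\|_F$ is the norm of a rank-$jp$ projection of the vector of entries of $H$. By \eqref{eq:hw}, the event has probability at most $2e^{-c'jp}$.

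The integer matrix $X'/h$ has $\ell_1$ norm at most $r:=4\kappa\sqrt\Lambda\,jp/h_0$. For any $a\ge1$, the number of such matrices is at most
\[
e^{ar}\Bigl(\sum_{z\in\Z}e^{-a|z|}\Bigr)^{qj}\le\exp\bigl(ar+4e^{-a}\Lambda jp\bigr).
\]
Choosing $a$ large and then $\kappa$ small makes this at most $e^{c'jp/2}$. A union bound completes the proof.
\end{proof}

\subsection{Column selection}

\begin{proof}[Proof of Lemma~\ref{lem:columns}]
Let $v_1,\dots,v_n\in\R^k$ be the rows of $V$, so that $\sum_iv_iv_i^\top=I_k$.

(a) We use the dual-set spectral sparsification lemma of \citet{bdm}. It states that if also $\sum_{i\le n}u_iu_i^\top=I_\ell$ and $k<s\le n$, then there are weights $w_i\ge0$, at most $s$ of them nonzero, with
\[
\sum_iw_iv_iv_i^\top\succeq(1-\sqrt{k/s})^2I_k,\qquad \sum_iw_iu_iu_i^\top\preceq(1+\sqrt{\ell/s})^2I_\ell .
\]
Take $u_i$ to be the standard basis of $\R^n$. Then $w_i\le4n/s$. Since $s\ge4k$, any set $S$ of size $s$ containing the support of $w$ satisfies $V_S^\top V_S\succeq\frac{s}{16n}I_k$. Such a set is good.

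(b) This is an instance of the small-ball method of \citet{km}. Let $\chi_i$ be independent Bernoulli variables with mean $p:=s/(4n)$, and let $S_0=\{i:\chi_i=1\}$. Put
\[
Z:=\sup_{|\theta|\le1}\Bigl|\sum_i(\chi_i-p)\,|\langle v_i,\theta\rangle|\Bigr| .
\]
With independent signs $\zeta_i$, symmetrization and contraction \citep[Lemma~6.3 and Theorem~4.12]{lt} give
\[
\E Z\le4\,\E\Bigl|\sum_i\zeta_i\chi_iv_i\Bigr|\le4\sqrt{pk}.
\]
With probability at least $1/2$, both $Z\le16\sqrt{pk}$ and $|S_0|\le s$ hold. On this event, every unit vector $\theta$ satisfies
\[
\sqrt s\,|V_{S_0}\theta|\ge\|V_{S_0}\theta\|_1\ge p\kappa_1\sqrt n-16\sqrt{pk}\ge\tfrac12p\kappa_1\sqrt n ,
\]
by the assumption on $s$. Thus $|V_{S_0}\theta|\ge\frac{\kappa_1}8\sqrt{s/n}$, and every superset of $S_0$ of size $s$ is good. Conditionally on $|S_0|\le s$, a uniformly chosen such superset is a uniform set of size $s$. This proves (b).
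\end{proof}

\subsection{Estimates for the compressed matrix}

\begin{proof}[Proof of Lemma~\ref{lem:smallball}]
For $\theta\in\R^{m'}$ put $\Phi(\theta):=e^{-\eps^2|\theta|^2/2}\varphi_T(F\theta)$. We first show that
\begin{equation}\label{eq:Phi}
\Phi(\theta)\le\bigl(1+c_*|\theta|^2/(2m)\bigr)^{-2m}\qquad\text{for all }\theta .
\end{equation}
Let $f(v):=2m\log(1+c_*v/(2m))$ and $v_0:=Ne^{2\gamma N/m}$. Then $f(v)\le c_*v$, and $f(v_0)\le c_*N$ by \eqref{eq:constants}. So $f(v)\le c_*\min\{v,N\}$ for $v\le v_0$, and \eqref{eq:regular} gives \eqref{eq:Phi} when $|\theta|^2\le v_0$. For $v>v_0$, concavity gives
\[
f(v)\le\frac{f(v_0)}{v_0}\,v\le c_*e^{-2\gamma N/m}v\le\eps^2v/2 ,
\]
and the Gaussian factor alone proves \eqref{eq:Phi}.

Let $u_1,\dots,u_s\in\R^k$ be the rows of $U$, and let $h_1,\dots,h_s$ be the independent columns of $H$. Put $\Gamma:=F_T^\top H_TU$. For $\Theta\in\R^{m'\times k}$ we have
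\[
\langle\Gamma,\Theta\rangle=\sum_{l=1}^s\bigl\langle(h_l)_T,(F\Theta u_l)_T\bigr\rangle,\qquad
\|\Theta\|_F^2=\sum_{l=1}^s|\Theta u_l|^2 .
\]
Writing the Gaussian as a Fourier integral therefore yields
\[
\E\exp\Bigl(-\frac{\|\Gamma-M\|_F^2}{2\eps^2}\Bigr)\le\Bigl(\frac{\eps}{\sqrt{2\pi}}\Bigr)^{km'}\int\prod_{l=1}^s\Phi(\Theta u_l)\,d\Theta .
\]
Let $a:=c_*/(2m)$. Hadamard's inequality for the matrix $I_s+aU\Theta^\top\Theta U^\top$ gives
\[
\prod_{l=1}^s\bigl(1+a|\Theta u_l|^2\bigr)\ge\det\bigl(I_{m'}+a\Theta\Theta^\top\bigr).
\]
By \eqref{eq:Phi} and a change of scale, the integral is at most
\[
a^{-km'/2}\int\det(I_{m'}+\Theta\Theta^\top)^{-2m}\,d\Theta .
\]

We integrate one column at a time. For a positive definite matrix $D$ and $r\ge m$,
\[
\int_{\R^{m'}}\det(D+\theta\theta^\top)^{-r}d\theta
=(\det D)^{-r+1/2}\int_{\R^{m'}}\frac{d\theta}{(1+|\theta|^2)^{r}}
\le(\det D)^{-r+1/2}\Bigl(\frac Cm\Bigr)^{m'/2}.
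\]
The last step holds because, for $r=m$, the integral on the right equals $\pi^{m'/2}\,\Gamma_{\rm E}(m-m'/2)/\Gamma_{\rm E}(m)$, where $\Gamma_{\rm E}$ is Euler's gamma function. The exponent starts at $2m$ and drops by $1/2$ in each of the $k\le m$ steps, so it stays above $m$. The whole integral is thus at most $C^{km'}$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $\mathcal N$ be the net of Lemma~\ref{lem:net} with $\eta=1/4$. By \eqref{eq:kyfan}, every matrix $\Xi$ with $s$ columns satisfies $\|\Xi\|_{(k)}\le2\max_{U\in\mathcal N}\|\Xi U\|_F$. For fixed $U$, the linear map $H\mapsto F_R^\top H_RU$ is a contraction in Frobenius norm and has rank at most $km$. Hence \eqref{eq:hw} gives $\E\exp(c\|F_R^\top H_RU\|_F^2)\le C^{km}$. Summing over the at most $C^{ks}$ net points proves the lemma.
\end{proof}

\end{document}
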